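\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Dunkl Newton kernels in BMO]{A short proof of the BMO classification\\ of planar Dunkl Newton and Green kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Yan and Zhang proved that the planar Dunkl Newton kernel belongs to weighted BMO exactly when its pole lies on no reflecting line. Their proof rests on the Gaussian upper, lower and regularity estimates of Anker, Dziuba\'nski and Hejna. We give a proof that needs none of these estimates. It inserts two test functions, a bump and a cut-off logarithm, into the fundamental-solution identity. The proof also identifies the exact singularity at a regular pole. This gives their Wente criterion without Hardy spaces, and the critical exponent in their Brezis--Merle estimate.
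\end{abstract}

\maketitle

\section{Introduction}

Let $R\subset\R^2$ be a nonempty reduced root system, with positive subsystem $R_+$, reflections $\sigma_\alpha$ and reflection group $G$. Let $k:R\to(0,\infty)$ be $G$-invariant. Sums and products over $\alpha$ run over $R_+$. Put
\[
 \gamma=\sum_\alpha k(\alpha),\qquad
 w(x)=\prod_\alpha|\ip\alpha x|^{2k(\alpha)},\qquad
 d\mu=w\,dx,\qquad \HH=\{w=0\}.
\]
Thus $\HH$ is the union of the reflecting lines. Points outside $\HH$ are called regular. The Dunkl Laplacian is
\begin{equation}\label{eq:lap}
 \Delta_kf(x)=\Delta f(x)+\sum_\alpha k(\alpha)\left(
 \frac{2\ip{\nabla f(x)}\alpha}{\ip\alpha x}
 -|\alpha|^2\,\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x^2}\right).
\end{equation}
Let $\Gamma_t(x,y)$ be its heat kernel with respect to $\mu$. The Newton kernel and the Newton potential are
\[
 N(x,y)=\int_0^\infty\Gamma_t(x,y)\,dt,\qquad
 Nf(x)=\int N(x,y)f(y)\,d\mu(y).
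\]
Let $G_\BB$ be the Dirichlet Green kernel of the open unit disc $\BB$.

For a Euclidean disc $B$, let $f_B$ be the $\mu$-average of $f$ over $B$, and put
\[
 \osc(f,B)=\frac1{\mu(B)}\int_B|f-f_B|\,d\mu,\qquad
 \|f\|_{\BMO(\mu)}=\sup_B\osc(f,B).
\]
A function $f\in L^1_{\rm loc}(\BB,\mu)$ belongs to $\BMO_{\rm loc}(\BB,\mu)$ if $\sup_{B\subset B_0}\osc(f,B)<\infty$ for every disc $B_0\Subset\BB$. We give a new proof of the following theorem.

\begin{theorem}[Li--Yan--Zhang {\cite[Theorem 1.1 and Proposition 2.2]{LYZ}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $y\in\HH$, including $y=0$, then $N(\cdot,y)\notin\BMO(\mu)$. If also $y\in\BB$, then $G_\BB(\cdot,y)\notin\BMO_{\rm loc}(\BB,\mu)$.
\item If $y\notin\HH$, then $N(\cdot,y)\in\BMO(\mu)$, uniformly for $y$ in compact subsets of $\R^2\setminus\HH$. If also $y\in\BB$, then $G_\BB(\cdot,y)\in\BMO_{\rm loc}(\BB,\mu)$.
\end{enumerate}
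\end{theorem}

\subsection*{Previous work}
The model for Theorem~\ref{thm:main} is the BMO bound of Chanillo and Li \cite{CL} for Green functions of uniformly elliptic operators. In rank one, Graczyk, Luks and R\"osler \cite[\S5]{GLR} obtained two-sided bounds for $N$ from the explicit intertwining operator. For $k\equiv1$, Graczyk and Sawyer \cite{GS} found an exact formula for the $G$-averaged kernel.

For general $(R,k)$, the only proof of Theorem~\ref{thm:main} that I know is the one in \cite{LYZ}. It integrates in time three estimates of Anker, Dziuba\'nski and Hejna \cite[Theorems 4.1 and 4.4]{ADH}. These are the two bounds
\[
 \frac{c\,e^{-C|x-y|^2/t}}{\mu(B(x,\sqrt t))}\le\Gamma_t(x,y)\le
 \frac{C\,e^{-c\dist(y,Gx)^2/t}}{\mu(B(x,\sqrt t))}
\]
and a matching Lipschitz estimate. The distinction between the two kinds of pole comes from the volume factor in these theorems.

\subsection*{What is new}
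We read this distinction directly from formula \eqref{eq:lap}. At a pole on $\HH$, the Dunkl Laplacian of a shrinking bump tends to zero in $L^1(\mu)$, and this forces $N$ to oscillate. Near a regular pole, conjugation by $\sqrt w$ turns $\Delta_k$ into $\Delta$ plus a bounded operator. These observations give the following two statements. Write $\ell(z)=\log^+(1/|z|)$.

\begin{proposition}\label{prop:wall}
Let $y\in\HH$ and $\kappa=\sum_{\alpha\perp y}k(\alpha)>0$. There is $c_y>0$ such that
\[
 \osc\bigl(N(\cdot,y),B(y,r)\bigr)\ge c_y\,r^{-2\kappa}
 \qquad\text{for all small }r>0.
\]
\end{proposition}

\begin{proposition}\label{prop:reg}
For each $a\notin\HH$ there is a bounded continuous function $b_a$ on $\R^2$ such that
\begin{equation}\label{eq:exp}
 N(x,a)=\frac{\ell(x-a)}{2\pi w(a)}+b_a(x),\qquad x\in\R^2\setminus Ga.
\end{equation}
Moreover, $\sup_{a\in K}\|b_a\|_\infty<\infty$ for every compact $K\subset\R^2\setminus\HH$.
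\end{proposition}

Sections~\ref{sec:facts} and~\ref{sec:proof} contain the whole proof of these propositions and of Theorem~\ref{thm:main}. They use no result of \cite{LYZ} or \cite{ADH}, and they do not use the doubling property of $\mu$.

To my knowledge, \eqref{eq:exp} is new for general $(R,k)$. In \cite{LYZ} the logarithmic order is found with unequal upper and lower constants, and boundedness near the other points of $Ga$ is deduced from the finer heat-kernel bounds of Dziuba\'nski and Hejna \cite{DH}. In Section~\ref{sec:app} we use \eqref{eq:exp} to shorten the proofs of the other two theorems in the introduction of \cite{LYZ}, and to find the critical Brezis--Merle exponent, which is not determined there.

The tools are classical. The proof of \eqref{eq:exp} is one step of Levi's parametrix method. Conjugation by $\sqrt w$ is the usual passage from $\Delta_k$ to the Calogero--Moser operator \cite{R2}. It also underlies the formula of \cite{GS}, appears in the short-time asymptotics of R\"osler and de Jeu \cite{RJ}, and is applied to Jacobians in \cite[Lemma 4.3]{LYZ}.

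\section{Basic facts}\label{sec:facts}

We use three standard facts about the objects in Theorem~\ref{thm:main}.

\smallskip
\noindent\textbf{(F1)} The kernel $\Gamma_t(x,y)$ is continuous, is symmetric in $x,y$, and satisfies
\[
 \int\Gamma_t(x,y)\,d\mu(y)=1,\qquad
 0\le\Gamma_t(x,y)\le Ct^{-1-\gamma}e^{-\dist(y,Gx)^2/4t}.
\]
This is part of R\"osler's construction of the heat semigroup $H_tf=\int\Gamma_t(\cdot,y)f(y)\,d\mu(y)$; see \cite[\S4]{R1}, \cite[\S4]{R2} or \cite[Proposition 3.15]{A}. The upper bound does not distinguish regular from singular poles: integrating it gives only $N(x,y)\le C\dist(y,Gx)^{-2\gamma}$.

\smallskip
\noindent\textbf{(F2)} If $\varphi\in C_c^\infty(\R^2)$, then $\Delta_k\varphi\in C_c^\infty(\R^2)$,
\[
 \int\Delta_k\varphi\,d\mu=0,\qquad\text{and}\qquad
 \varphi=-N(\Delta_k\varphi)\ \text{ at every point.}
\]
The first identity follows from the antisymmetry of the Dunkl operators \cite[\S2]{R2}. The second says that $N$ is a fundamental solution \cite{GR}. It follows by letting $t\to\infty$ in $H_t\varphi-\varphi=\int_0^tH_s\Delta_k\varphi\,ds$ and using (F1).

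\smallskip
\noindent\textbf{(F3)} By \cite[Theorem 3.1]{GLR}, for $x,y\in\BB$,
\[
 G_\BB(x,y)=N(x,y)-C_k\int\bigl(1+|x|^2|y|^2-2\ip xz\bigr)^{-\gamma}\,d\nu_y(z),
\]
where $C_k>0$ and $\nu_y$ is a probability measure on the convex hull of $Gy$.

\smallskip
Some sources assume $|\alpha|^2=2$. This is harmless, because rescaling the roots multiplies $\mu$ by a constant and changes neither $\Delta_k$ nor $H_t$.

By (F1) and dominated convergence, $N(x,\cdot)$ is continuous outside $Gx$. We need one more consequence of (F1). Fix $p=2+2\gamma$.

\begin{lemma}\label{lem:bdd}
If $f\in L^1(\mu)\cap L^p(\mu)$, then $Nf$ is continuous and
\[
 \sup_{\R^2}|Nf|\le C\bigl(\|f\|_{L^1(\mu)}+\|f\|_{L^p(\mu)}\bigr).
\]
In particular, $N(\cdot,y)=N(y,\cdot)\in L^1_{\rm loc}(\mu)$ for every $y$.
\end{lemma}

\begin{proof}
By (F1) and Jensen's inequality,
\[
 |H_tf|\le(H_t|f|^p)^{1/p}\le Ct^{-1/2}\|f\|_{L^p(\mu)},\qquad
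 |H_tf|\le Ct^{-1-\gamma}\|f\|_{L^1(\mu)}.
\]
Integrate the first bound over $t<1$ and the second over $t>1$. Dominated convergence gives the continuity of each $H_tf$, and then of $Nf$. For the last assertion, take $f$ to be the indicator of a disc.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
Constants may depend on $y$, and $r$ is small. Fix a real $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. Put $B_r=B(y,r)$ and $\varphi_r(x)=\psi(|x-y|^2/r^2)$. Consider the summands of \eqref{eq:lap} for $\varphi_r$.

If $\alpha\perp y$, then $\varphi_r\circ\sigma_\alpha=\varphi_r$ and $\ip\alpha{x-y}=\ip\alpha x$. So the summand equals $4k(\alpha)r^{-2}\psi'(|x-y|^2/r^2)$. For any other $\alpha$, the summand vanishes outside $B_r\cup\sigma_\alpha B_r$, and on this set $|\ip\alpha x|\ge\frac12|\ip\alpha y|>0$. Since $|\nabla\varphi_r|\le Cr^{-1}$ and $|\Delta\varphi_r|\le Cr^{-2}$, we get
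\[
 |\Delta_k\varphi_r|\le Cr^{-2}\one_{B_r}+C\one_{GB_r},
 \qquad\text{where } GB_r=\bigcup_{g\in G}gB_r .
\]
Let $f=N(\cdot,y)\ge0$. Both identities in (F2), together with $\mu(GB_r)f_{B_r}\le|G|\int_{B_r}f\,d\mu$, give
\[
 1=\varphi_r(y)=-\int(f-f_{B_r})\,\Delta_k\varphi_r\,d\mu
 \le C\,\frac{\mu(B_r)}{r^2}\,\osc(f,B_r)+C\int_{GB_r}f\,d\mu .
\]
The last integral tends to $0$ with $r$, because $f$ is locally integrable. Also $\mu(B_r)/r^2\le Cr^{2\kappa}$, because $w\le Cr^{2\kappa}$ on $B_r$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
The function $\rho=\sqrt w$ is $G$-invariant. Outside $\HH$ it is smooth and positive, and $\nabla\rho/\rho=\sum_\alpha k(\alpha)\alpha/\ip\alpha x$. Hence \eqref{eq:lap} and the product rule give, for $F\in C_c^\infty(\R^2\setminus\HH)$,
\begin{equation}\label{eq:gauge}
 \Delta_k\Bigl(\frac F\rho\Bigr)=\frac{\Delta F-EF}\rho,\qquad
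 EF=\frac{\Delta\rho}\rho\,F+\sum_\alpha k(\alpha)|\alpha|^2\,
 \frac{F-F\circ\sigma_\alpha}{\ip\alpha x^2}.
\end{equation}
The point is that $E$ takes no derivatives of $F$.

Let $d=\frac12\dist(K,\HH)$ and $S=\{x:\dist(x,GK)\le d\}$. The set $S$ is compact, $G$-invariant and disjoint from $\HH$. So $E$ is bounded on $L^p(S,dx)$, whose elements we extend by zero. By Lemma~\ref{lem:bdd}, the operator $Tf=N(f/\rho)$ is bounded from $L^p(S,dx)$ to the space $C_b(\R^2)$ of bounded continuous functions.

Choose $\chi\in C_c^\infty(B(0,d))$ equal to $1$ near $0$, and put $L(z)=-\frac1{2\pi}\chi(z)\log|z|$. Then $L\in L^p(dx)$ and $\Delta L=-\delta_0+h$ with $h\in C_c^\infty(B(0,d))$. For $a\in K$, write $L_a=L(\cdot-a)$ and $h_a=h(\cdot-a)$. Let $\eta_\varepsilon\ge0$ be a standard mollifier and put $F_\varepsilon=L_a*\eta_\varepsilon$. For small $\varepsilon$, both $F_\varepsilon$ and $h_a*\eta_\varepsilon$ are supported in $S$. Apply (F2) to $\varphi=F_\varepsilon/\rho$. By \eqref{eq:gauge},
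\[
 \int N(x,z)\rho(z)\eta_\varepsilon(z-a)\,dz
 =\frac{F_\varepsilon(x)}{\rho(x)}+T\bigl(h_a*\eta_\varepsilon-EF_\varepsilon\bigr)(x).
\]
Here and below, the quotient on the right is $0$ outside $S$.

Fix $x\notin Ga$ and let $\varepsilon\to0$. The function $N(x,\cdot)$ is continuous at $a$, the function $L_a$ is continuous at $x$, and the mollifications converge in $L^p(S,dx)$. Therefore
\begin{equation}\label{eq:par}
 \rho(a)N(x,a)=\frac{L_a(x)}{\rho(x)}+T(h_a-EL_a)(x).
\end{equation}
The last term is bounded in $C_b(\R^2)$ uniformly in $a\in K$, since the $L^p(dx)$ norms of $h_a$ and $L_a$ do not depend on $a$. The same is true of
\[
 \frac{L_a(x)}{\rho(x)}-\frac{\ell(x-a)}{2\pi\rho(a)},
\]
extended by $0$ at $x=a$, because $L=\ell/2\pi$ near $0$ and $|\rho(x)^{-1}-\rho(a)^{-1}|\le C_K|x-a|$ on $B(a,d)$. Dividing \eqref{eq:par} by $\rho(a)$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
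If $y\in\HH$, Proposition~\ref{prop:wall} shows that $N(\cdot,y)$ has unbounded mean oscillation on discs shrinking to $y$.

Let $K\subset\R^2\setminus\HH$ be compact, $a\in K$ and $s=\frac14\dist(K,\HH)$. The function $g(x)=\log^+(s/|x-a|)$ differs from $\ell(x-a)$ by at most $|\log s|$. By \eqref{eq:exp}, it suffices to bound $\osc(g,B)$, and we may assume that $B$ meets $B(a,s)$. If $B$ has radius at most $s$, it lies in $B(a,3s)$, where $C_K^{-1}\le w\le C_K$. Then $\osc(g,B)\le C_K$, because the logarithm, and hence its positive part, is in classical BMO. A larger $B$ contains a disc of radius $s$ that meets $B(a,s)$. So $\mu(B)\ge C_K^{-1}$ and $\osc(g,B)\le2\|g\|_{L^1(\mu)}/\mu(B)\le C_K$.

Finally, let $y\in\BB$. In (F3) we have $|z|\le|y|$, so
\[
 1+|x|^2|y|^2-2\ip xz\ge(1-|x||y|)^2\ge(1-|y|)^2 .
\]
Thus $G_\BB(\cdot,y)$ differs from $N(\cdot,y)$ by a bounded function on $\BB$. Both assertions about $G_\BB$ follow.
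\end{proof}

\section{The Wente and Brezis--Merle theorems}\label{sec:app}

This section is not needed for Theorem~\ref{thm:main}. It derives Theorems 1.2 and 1.4 of \cite{LYZ} from \eqref{eq:exp}.

\subsection*{The Wente criterion}
The Dunkl gradient is
\[
 \nabla_ku=\nabla u+\sum_\alpha k(\alpha)\,\frac{u-u\circ\sigma_\alpha}{\ip\alpha x}\,\alpha .
\]
Put $J(U,V)=\det(\nabla U,\nabla V)$ and $J_k(u,v)=\det(\nabla_ku,\nabla_kv)$. Let $\Omega$ be a bounded domain, and let $\mathcal D$ be the space of real functions in $C_c^\infty(\Omega\setminus\HH)$, extended by zero. On $\mathcal D\times\mathcal D$ define
\[
 P(U,V)=\int_\Omega N(\cdot,y)J(U,V)(y)\,dy,\qquad
 P_k(u,v)=\int_\Omega N(\cdot,y)J_k(u,v)(y)\,d\mu(y).
\]
Let $W^{1,2}_{k,0}(\Omega)$ be the completion of $\mathcal D$ in the norm $(\|u\|_{L^2(\mu)}^2+\|\nabla_ku\|_{L^2(\mu)}^2)^{1/2}$, where the integrals are over $\R^2$. We write $\|\cdot\|_2$ for the norm of $L^2(dx)$.

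\begin{theorem}[{\cite[Theorem 1.2]{LYZ}}]
The following are equivalent:
\begin{enumerate}
\item[(i)] $\dist(\overline\Omega,\HH)>0$;
\item[(ii)] $P_k$ has a bounded bilinear extension $W^{1,2}_{k,0}(\Omega)\times W^{1,2}_{k,0}(\Omega)\to L^\infty(\Omega)$;
\item[(iii)] $P$ has a bounded bilinear extension $W^{1,2}_0(\Omega)\times W^{1,2}_0(\Omega)\to L^\infty(\Omega)$.
\end{enumerate}
In that case,
\[
 \|P(U,V)\|_{L^\infty(\Omega)}\le C\|\nabla U\|_2\|\nabla V\|_2,\qquad
 \|P_k(u,v)\|_{L^\infty(\Omega)}\le C\|\nabla_ku\|_{L^2(\mu)}\|\nabla_kv\|_{L^2(\mu)}.
\]
\end{theorem}

The change of unknown and the type of test pair below are taken from \cite[\S4]{LYZ}. That paper also uses Hardy-space estimates for $J$ and $J_k$, commutator bounds and $H^1$--BMO duality. We replace these by the classical polar-coordinate proof of Wente's inequality \cite{W,BC}.

\begin{proof}
We use two identities. First, the formula for $\nabla\rho/\rho$ gives, for $U\in\mathcal D$,
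\begin{equation}\label{eq:grad}
 \rho\,\nabla_k(U/\rho)=\nabla U-\sum_\alpha k(\alpha)\,\frac{U\circ\sigma_\alpha}{\ip\alpha x}\,\alpha .
\end{equation}
Second, $\ell(z)=\int_0^1\one_{\{|z|<s\}}\,ds/s$. So for $U,V\in C_c^\infty(\R^2)$, Stokes' theorem gives, in polar coordinates $(s,\theta)$ centred at $x$,
\begin{equation}\label{eq:polar}
 \int\ell(y-x)J(U,V)(y)\,dy=\int_0^1\int_0^{2\pi}U\,\partial_\theta V\,d\theta\,\frac{ds}s .
\end{equation}
In the inner integral we may subtract from $U$ its mean over the circle. The inequalities of Wirtinger and Cauchy--Schwarz then bound the modulus of \eqref{eq:polar} by $\|\nabla U\|_2\|\nabla V\|_2$.

Assume (i). For $x\in\Omega$, formula \eqref{eq:exp} with pole $x$ and $K=\overline\Omega$ gives
\[
 |P(U,V)(x)|\le\Bigl(\frac1{2\pi w(x)}+\|b_x\|_\infty\Bigr)\|\nabla U\|_2\|\nabla V\|_2
 \le C\|\nabla U\|_2\|\nabla V\|_2 .
\]
The connected set $\Omega$ lies on one side of each reflecting line, so the sum in \eqref{eq:grad} vanishes on $\Omega$. Hence $P_k(u,v)=P(\rho u,\rho v)$ and $\|\nabla(\rho u)\|_2\le\|\nabla_ku\|_{L^2(\mu)}$. This proves both estimates on $\mathcal D=C_c^\infty(\Omega)$. Statements (ii) and (iii) follow by density.

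Conversely, take $\psi$ as in Section~\ref{sec:proof}, and put $U(z)=z_1\psi(|z|^2)$ and $V(z)=z_2\psi(|z|^2)$. Then $\int J(U,V)\,dz=0$, and \eqref{eq:polar} gives
\[
 I:=\int\ell\,J(U,V)\,dz=\pi\int_0^1s\,\psi(s^2)^2\,ds>0 .
\]
Fix $a\in\Omega\setminus\HH$. For small $r$, the functions $U_r=U((\cdot-a)/r)$ and $V_r=V((\cdot-a)/r)$ belong to $\mathcal D$. Since $\ell(rz)=\ell(z)+\log(1/r)$ for $|z|<1$, \eqref{eq:exp} gives
\[
 P(U_r,V_r)(a)=\frac I{2\pi w(a)}+\int b_a(a+rz)J(U,V)(z)\,dz
 \longrightarrow\frac I{2\pi w(a)}\qquad(r\to0).
\]
By Lemma~\ref{lem:bdd}, $P(U_r,V_r)$ is continuous, so its $L^\infty(\Omega)$ norm is at least its value at $a$.

For small $r$, the disc $B(a,r)$ and the discs $\sigma_\alpha B(a,r)$, $\alpha\in R_+$, are pairwise disjoint. By \eqref{eq:grad}, the Dunkl gradients of $U_r/\rho$ and $V_r/\rho$ are both parallel to $\alpha$ on $\sigma_\alpha B(a,r)$, so their determinant vanishes there. Hence $P_k(U_r/\rho,V_r/\rho)=P(U_r,V_r)$.

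We have $\|\nabla U_r\|_2=\|\nabla U\|_2$ and $\|U_r\|_2\to0$. By \eqref{eq:grad} again, the norms of $U_r$ in $W^{1,2}_0(\Omega)$ and of $U_r/\rho$ in $W^{1,2}_{k,0}(\Omega)$ both tend to $\|\nabla U\|_2$. The same holds for $V$. So an extension of norm $M$ in (ii) or (iii) forces
\[
 \frac I{2\pi w(a)}\le M\|\nabla U\|_2\|\nabla V\|_2
 \qquad\text{for every }a\in\Omega\setminus\HH .
\]
Since $\Omega\setminus\HH$ is dense in $\overline\Omega$, the weight $w$ has no zero on the compact set $\overline\Omega$. This is (i).
\end{proof}

\subsection*{The Brezis--Merle estimate}
With an unspecified small $c$ in place of the threshold in (b), the next result is \cite[Theorem 1.4]{LYZ}. As there, we use the Jensen argument of Brezis and Merle \cite{BM}. We make no claim at $c=4\pi m$.

\begin{theorem}
Let $\Omega\Subset\R^2\setminus\HH$ be nonempty and open, and put $m=\min_{\overline\Omega}w$. Let $f$ range over $L^1(\Omega,\mu)$, extended by zero.
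\begin{enumerate}
\item[(a)] $\|Nf\|_{\BMO(\mu)}\le C_\Omega\|f\|_{L^1(\mu)}$.
\item[(b)] The supremum of $\int_\Omega e^{c|Nf|}\,d\mu$ over $\|f\|_{L^1(\mu)}=1$ is finite if $0<c<4\pi m$, and infinite if $c>4\pi m$.
\item[(c)] $e^{\beta|Nf|}\in L^1(\Omega,\mu)$ for every $f$ and every $\beta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For every disc $B$, Lemma~\ref{lem:bdd} gives $\int_BN|f|\,d\mu=\int|f|\,N\one_B\,d\mu<\infty$. By Fubini's theorem,
\[
 \osc(Nf,B)\le\int_\Omega\osc\bigl(N(\cdot,a),B\bigr)\,|f(a)|\,d\mu(a).
\]
Now apply Theorem~\ref{thm:main}(2).

(b) By \eqref{eq:exp}, $e^{cN(x,a)}$ is comparable to $|x-a|^{-c/(2\pi w(a))}$, uniformly for $a\in\Omega$ and $x\in\Omega\setminus Ga$. If $c<4\pi m$, then $c/(2\pi w(a))\le c/(2\pi m)<2$. Jensen's inequality for the probability measure $|f|\,d\mu$ gives
\[
 \int_\Omega e^{c|Nf|}\,d\mu\le\sup_{a\in\Omega}\int_\Omega e^{cN(x,a)}\,d\mu(x)<\infty .
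\]
If $c>4\pi m$, choose $a\in\Omega$ with $c>4\pi w(a)$, so that $\int_\Omega e^{cN(\cdot,a)}\,d\mu=\infty$. For small $\varepsilon$, the functions $f_\varepsilon=\eta_\varepsilon(\cdot-a)/w$ have norm $1$ in $L^1(\Omega,\mu)$, and $Nf_\varepsilon\to N(\cdot,a)$ outside $Ga$. By Fatou's lemma, the supremum is infinite.

(c) Write $f=f_1+f_2$ on $\Omega$, with $f_1$ bounded and $\beta\|f_2\|_{L^1(\mu)}<4\pi m$. Apply Lemma~\ref{lem:bdd} to $f_1$ and part (b) to $f_2$.
\end{proof}

\end{document}
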